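\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\M}{\mathcal M^\Gamma_\epsilon}
\newcommand{\N}{\mathcal N^\Gamma_\epsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\title[Bilinear multipliers with narrow support]{Bilinear multipliers with narrow support: a short proof of the Bernicot--Germain estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernicot and Germain estimated the norm, between Lebesgue spaces, of a bilinear multiplier on $\R$ whose symbol lives within distance $\eps$ of a plane curve. We give a short proof of their estimates. An identity coming from the Poisson formula bounds the multiplier by a positive form, to which H\"older's inequality is then applied. No square function, Kakeya estimate or multilinear interpolation is needed. The argument includes the exponents $1$ and $\infty$, and it gives the sharp power of $\eps$ in the cases where sharpness was left open.
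\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The question}
The bilinear multiplier with symbol $m$ is the operator
$$
B_m(f,g)(x)=\int_{\R^2}e^{ix(\xi_1+\xi_2)}\,m(\xi_1,\xi_2)\,\widehat f(\xi_1)\,\widehat g(\xi_2)\,d\xi .
$$
We write $\|B_m\|$ for its norm from $L^p\times L^q$ to $L^{r'}$, tested on Schwartz functions. Throughout,
$$
1\le p,q,r\le\infty\qquad\text{and}\qquad \sigma:=\frac1p+\frac1q+\frac1r\ge1 .
$$
Let $\Gamma\subset\R^2$ be a compact smooth embedded curve, and let $m_\eps$ be a bounded symbol which is supported within distance $\eps$ of $\Gamma$ and is smooth at scale $\eps$.

\medskip\noindent{\bf Question.} {\it How does $\|B_{m_\eps}\|$ behave as $\eps\to0$?}

\medskip
Bernicot and Germain \cite{BG} raised this question and answered it in four theorems, according to the geometry of $\Gamma$ and the regularity of $m_\eps$. Our purpose is to derive all four from one elementary inequality, Proposition~\ref{prop:positive}.

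\subsection{Earlier work}
The proof in \cite{BG} has several independent parts. Exponents $\ge2$ are handled with Rubio de Francia's inequality and vector-valued bounds for fractional integrals and maximal functions. Five endpoint triples are then studied one at a time, and a Kakeya-type argument is used near $(\infty,\infty,1)$. These estimates are finally interpolated.

At the H\"older scaling $\sigma=1$, the question is tied to bilinear Bochner--Riesz means; see \cite{BGSY}, and \cite{BCS} for an approach through a bilinear Kakeya maximal function. The disc multiplier, in which all scales $\eps$ must be summed without loss, is much deeper and is not considered here; see \cite{GL,GL2}.

The work closest to our method is that of Kato, Miyachi and Tomita \cite{KMT}. By way of Wiener amalgam spaces and their embeddings, they bound bilinear operators of type $S_{0,0}$ by positive trilinear forms on the spaces $\ell^{\max(2,p')}$, $\ell^{\max(2,q')}$, $\ell^{\max(2,r')}$. The principle of passing to such a form is theirs, and after rescaling their Theorem 1.4 gives a discrete version of the case $a=b$ of Proposition~\ref{prop:positive}. We do not use their theorem. The identity \eqref{eq:identity} below proves what we need in a few lines, without decomposing the symbol, and it allows two different scales.

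Three other ideas are borrowed. Trading derivatives of a symbol for rational cut-offs in space comes from Hwang's proof \cite{Hwang} of the Calder\'on--Vaillancourt theorem. Step 2 of Proposition~\ref{prop:positive} is a continuous form of the classical bound for square functions over equally spaced intervals \cite{RdF}, and of the embeddings used in \cite{KMT}. The use of two scales near a degenerate tangent is familiar from the work on the disc multiplier \cite{GL,GL2}.

\subsection{Results}
Set $\xi_3=-\xi_1-\xi_2$ and $(p_1,p_2,p_3)=(p,q,r)$. The following notions are those of \cite{BG}, whose theorems we quote with the numbering of the arXiv version.

\begin{df}
A point of $\Gamma$ is \emph{characteristic} if the tangent there is parallel to one of the three lines $\{\xi_j=0\}$. The curve is \emph{non-characteristic} if it has no such point.
\end{df}

Near $\Gamma$, prolonged slightly if it has endpoints, let $n$ be the signed distance to the curve and $s$ the arc-length parameter of the nearest point.

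\begin{df}\label{def:classes}
Let $m_\eps\in C^4(\R^2)$ be supported in the $\eps$-neighborhood of $\Gamma$. We write
\begin{itemize}
\item $m_\eps\in\M$ if $|\partial_1^i\partial_2^k m_\eps|\lesssim\eps^{-i-k}$ for $i+k\le4$;
\item $m_\eps\in\N$ if $|\partial_s^i\partial_n^k m_\eps|\lesssim\eps^{-k}$ for $i+k\le4$.
\end{itemize}
\end{df}

Thus $\N\subset\M$. In \cite{BG} the second class is defined with the unit tangential field, which is a smooth non-vanishing multiple of $\partial_s$; the two definitions agree. We call a power $\eps^\rho$ \emph{sharp} in a class if some family in that class satisfies $\|B_{m_\eps}\|\gtrsim\eps^\rho$.

The bounds are expressed through $\alpha_j=\min\{\frac12,1-\frac1{p_j}\}$ and the symmetric quantities
\begin{gather*}
d=(1-\alpha_1-\alpha_2-\alpha_3)_+,\qquad
\tau=\max_{j\ne k}\,(1-\alpha_j-\alpha_k),\\
\kappa=\max_{j\neq k}\Big(\frac1{p_j}+\frac1{p_k}-1\Big)_+ .
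\end{gather*}
The three indices play symmetric roles (Section~\ref{sec:form}), so in the statements we assume that \emph{$q$ is the largest exponent}. The two maxima are then attained at $\{j,k\}=\{1,3\}$.

\subsubsection{Non-characteristic curves}

\begin{mainthm}\label{thm:A}
If $\Gamma$ is non-characteristic and $m_\eps\in\M$, then
$$
\|B_{m_\eps}\|\lesssim\eps^\rho,\qquad \rho=\min\Big\{\sigma-1,\ \frac12+\frac1q,\ 1\Big\}.
$$
This power is sharp in $\M$. It is also sharp in $\N$ when $\rho=\sigma-1$ or $\rho=1$.
\end{mainthm}

The three cases of \cite[Theorem 1.4]{BG} are the regions in which each of the three terms is the smallest. Sharpness in the second region was not obtained there.

\subsubsection{Curves with non-vanishing curvature}
In the next two theorems, the sharpness statements assume that the tangent at some interior point of $\Gamma$ is parallel to $\{\xi_2=0\}$. Every closed curve has such a point.

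\begin{mainthm}\label{thm:B}
If the curvature of $\Gamma$ does not vanish and $m_\eps\in\M$, then
$$
\|B_{m_\eps}\|\lesssim\eps^{\sigma-1-\max\{d,\tau/2\}},
$$
with an additional factor $|\log\eps|^d$ when $\tau=2d>0$. This power is sharp in $\M$.
\end{mainthm}

The exponent of $\eps$ equals
\begin{itemize}
\item $\sigma-1$ if $p,q,r\ge2$, with no logarithm;
\item $\frac1q+\frac12(\frac1p+\frac1r-1)$ if $p,r\le2\le q$, with no logarithm unless $p=r=1$;
\item $\min\{1,\frac12(\sigma+\frac1q-1)\}$ if $p,q,r\le2$, with no logarithm unless $\sigma+\frac1q=3$.
\end{itemize}
In these three ranges it is sharp in $\N$ as well. This contains \cite[Theorem 1.5]{BG}. Indeed, $\sigma>\frac52$ forces $q<2$ and $\sigma+\frac1q>3$, which gives the bound $\eps$. If $q<2$ and $\sigma\le\frac52$, our exponent is at least the value $\frac12(\sigma-\frac12)$ found there.

\begin{mainthm}\label{thm:C}
Suppose that the curvature of $\Gamma$ does not vanish, that $m_\eps\in\N$, and that at most one exponent is smaller than $2$. Then
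$$
\|B_{m_\eps}\|\lesssim
\begin{cases}
\eps^{\sigma-1-\kappa/2}&\text{if }\kappa>0,\\
\eps^{\sigma-1}|\log\eps|&\text{if }\kappa=0.
\end{cases}
$$
These powers are sharp in $\N$.
\end{mainthm}

This is \cite[Theorem 1.6]{BG}, with the loss $\eps^{-\delta}$ removed or replaced by a logarithm. The second item of that theorem, which claims the power $\sigma-1-\delta$, has to be read with $\kappa=0$. This is automatic when the exponent called $p$ there is the smallest one. For $\kappa>0$, Section~\ref{sec:necessary} shows that the claim fails on a circle.

\subsubsection{Arbitrary curves}

\begin{mainthm}\label{thm:D}
For any $\Gamma$ and any $m_\eps\in\M$,
$$
\|B_{m_\eps}\|\lesssim\eps^{\sigma-1-\tau}.
$$
This power is sharp in $\M$ if $\Gamma$ contains a segment parallel to $\{\xi_2=0\}$.
\end{mainthm}

The exponent is $\sigma-1$ if $p,q,r\ge2$, and $\frac1q$ if $p,r\le2$. These are the two cases of \cite[Theorem 1.7]{BG}, and in both the power is sharp in $\N$ too.

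\subsection{An application}
Let $\mu$ be the arc-length measure on $\Gamma$, and let $\varphi$ be a smooth function of integral one supported in the unit disc. Then $m_\eps=\eps^{-1}\mu*\varphi(\cdot/\eps)$ belongs to $\M$, and $\eps^{-1}m_\eps\to\mu$ weakly. As observed in \cite{BG}, the bound $\|B_{m_\eps}\|\lesssim\eps$ therefore makes the restriction-extension operator $B_\mu$ bounded. For non-vanishing curvature, Theorem~\ref{thm:B} gives this whenever $\sigma+\frac1q>3$. For instance $p=q=r<\frac43$ is allowed, so $\sigma$ may approach $\frac94$, whereas the range in \cite[Section 9]{BG} requires $\sigma\geq\frac73$.

\section{Notation and preliminaries}

\subsection{Conventions and classical facts}
The parameter $\eps$ is small. Implicit constants depend only on $\Gamma$, the exponents, fixed cut-off functions, and the implicit constants in the hypotheses. We set $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $1/0=\infty$. We fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$.

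Apart from H\"older's inequality, the upper bounds use only three facts:
\begin{itemize}
\item the Hausdorff--Young inequality $\|\widehat f\|_{u'}\lesssim\|f\|_u$, for $1\le u\le2$;
\item Young's inequality $\|F*G\|_w\le\|F\|_u\|G\|_v$, for $u,v,w\in[1,\infty]$ with $1+\frac1w=\frac1u+\frac1v$;
\item the Poisson formula: if $\Phi$ is bounded and holomorphic on the closed upper half-plane, then
\begin{equation}\label{eq:poisson}
\Phi\Big(x+\frac ia\Big)=\frac a\pi\int_\R\frac{\Phi(t)}{1+a^2(x-t)^2}\,dt\qquad(x\in\R,\ a>0).
\end{equation}
\end{itemize}

\subsection{The trilinear form}\label{sec:form}
By duality, $\|B_m\|$ is the norm on $L^{p_1}\times L^{p_2}\times L^{p_3}$ of
\begin{equation}\label{eq:form}
\begin{split}
\Lambda_m(f_1,f_2,f_3)&=\int_{\R^2}m(\xi)\prod_{j=1}^3\widehat{f_j}(\xi_j)\,d\xi\\
&=\int_{\R^3}\widehat m(x_1-x_3,x_2-x_3)\prod_{j=1}^3f_j(x_j)\,dx .
\end{split}
\end{equation}
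Any two of $\xi_1,\xi_2,\xi_3$ are linear coordinates on the plane, and all choices give the same Lebesgue measure. Hence the indices may be permuted. Translating $m$ amounts to modulating the $f_j$, and does not change the norm.

\subsection{Local form of the curve}\label{sec:local}
A fixed smooth partition of unity preserves both symbol classes. For the upper bounds we may thus assume that $m_\eps$ is supported in a small fixed disc around a point of $\Gamma$, which we take as the origin.

The derivatives of $\xi_1,\xi_2,\xi_3$ along $\Gamma$ add up to zero, so at most one of them vanishes at the origin. We permute the indices so that those of $\xi_1$ and $\xi_3$ do not. (After this, $q$ need not be the largest exponent.) The curve is then locally a graph $\xi_2=\phi(\xi_1)$, and
\begin{equation}\label{eq:E}
\operatorname{Supp}m_\eps\subset E:=\{\xi_1\in I,\ |\xi_2-\phi(\xi_1)|\le C\eps\},
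\end{equation}
where $I\subset[-\frac14,\frac14]$ is a compact interval around $0$ on which $1+\phi'\ne0$. If the origin is non-characteristic, we also arrange that $\phi'\ne0$ on $I$.

Let $\ell_j(c)$ be the length of the slice $E\cap\{\xi_j=c\}$, measured in either of the other two coordinates, so that $\int_EF(\xi_j)\,d\xi=\int_\R F\ell_j$. The mean value theorem, applied to $\xi_1+\phi(\xi_1)$ and to $\phi$, gives
\begin{equation}\label{eq:slices}
|E|\lesssim\eps,\qquad\ell_1,\ell_3\lesssim\eps,\qquad\text{and}\quad\ell_2\lesssim\eps\ \text{ in the non-characteristic case.}
\end{equation}

\section{Necessary conditions}\label{sec:necessary}

Take an interior point of $\Gamma$ as the origin, with $s=0$ there. For a small fixed $\delta>0$, let
$$
m^0_\eps=\chi(s/\delta)\,\chi(n/\eps)\in\N .
$$
Part (i) below collects the examples of \cite[Section 4]{BG}. Part (ii) adds a standard quadratic phase to them.

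\begin{prop}\label{prop:lower}
Let $\eps\le L'\le L\le\delta$, and suppose that $|\xi_2|\lesssim L'$ on the arc $\{|s|\le L\}$ of $\Gamma$. Then
\begin{itemize}
\item[(i)] $\|B_{m^0_\eps}\|\gtrsim\eps^{\sigma-1}(L/\eps)^{\frac1p+\frac1r-1}(L'/\eps)^{\frac1q-1}$;
\item[(ii)] $\|B_{m_\eps}\|\gtrsim\eps^{\sigma-1}(L/\eps)^{1-\alpha_1-\alpha_3}(L'/\eps)^{-\alpha_2}$ for some $m_\eps\in\M$.
\end{itemize}
\end{prop}

\begin{proof}
\underline{Proof of (i).} Put $L_1=L_3=CL$ and $L_2=CL'$, with $C$ large, and let $\widehat{f_j}=\chi(\cdot/L_j)$. The integrand in the first line of \eqref{eq:form} is non-negative. It equals $1$ on $\{|s|\le L/2,\ |n|\le\eps/2\}$, so $\Lambda_{m^0_\eps}(f_1,f_2,f_3)\gtrsim\eps L$. Since $\|f_j\|_{p_j}\sim L_j^{1-1/p_j}$, (i) follows.

\step{Proof of (ii).} Fix $\psi\in C_c^\infty(\R)$ with $\psi(u)=u^2$ on $[-1,1]$, and set $\psi_j=\eps^{-1}L_j\,\psi(\cdot/L_j)$. For each $j$ with $p_j>2$, multiply $\widehat{f_j}$ by $e^{i\psi_j}$ and the symbol by $e^{-i\psi_j(\xi_j)}$. The value of the form is unchanged. The new symbol lies in $\M$, because $|\psi_j^{(k)}|\lesssim\eps^{-1}L_j^{1-k}\lesssim\eps^{-k}$ for $k\ge1$.

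The new $f_j$ is the convolution of the old one, whose $L^1$ norm is $O(1)$, with the inverse Fourier transform of $e^{i\xi^2/(\eps L_j)}$, whose modulus is a constant times $(\eps L_j)^{1/2}$. Hence $\|f_j\|_\infty\lesssim(\eps L_j)^{1/2}$, while $\|f_j\|_2\sim L_j^{1/2}$. By H\"older's inequality,
$$
\|f_j\|_{p_j}\lesssim\eps^{1-1/p_j}(L_j/\eps)^{\alpha_j}.
$$
The unmodified functions, those with $p_j\le2$, satisfy this bound too. Dividing $\eps L$ by the product of the three norms gives (ii).
\end{proof}

Four choices of $(L,L')$ give the following exponents of $\eps$, when $q$ is the largest exponent.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
(L,L')&\text{condition at the origin}&\text{in }\N&\text{in }\M\\ \hline
(\eps,\eps)&\text{none}&\sigma-1&\sigma-1\\
(\delta,\delta)&\text{none}&1&\sigma-2+\sum_j\alpha_j\\
(\sqrt\eps,\eps)&\text{tangent parallel to }\{\xi_2=0\}&\sigma-1-\frac12(\frac1p+\frac1r-1)&\sigma-1-\frac\tau2\\
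(\delta,\eps)&\xi_2\text{ locally constant on }\Gamma&\frac1q&\sigma-1-\tau
\end{array}
$$
The smaller of the first two entries of the last column is $\sigma-1-d$. Moreover,
\begin{equation}\label{eq:rho}
\sigma-1-d=\min\Big\{\sigma-1,\ 1-\sum_j\Big(\frac12-\frac1{p_j}\Big)_+\Big\}=\min\Big\{\sigma-1,\ \frac12+\frac1q,\ 1\Big\}.
\end{equation}
The second equality is clear if at most one exponent exceeds $2$. If two of them do, then $d=0$ and $\sigma-1\le\min\{\frac12+\frac1q,1\}$, so it holds again. The table therefore proves every sharpness statement of the introduction.

\section{Reduction to a positive form}

Let $E\subset\R^2$ be compact, let $\theta=(\theta_1,\theta_2,\theta_3)\in[0,\frac12]^3$, and write $|\theta|=\theta_1+\theta_2+\theta_3$. We denote by $C_\theta(E)$ the best constant in
$$
\int_EF_1(\xi_1)F_2(\xi_2)F_3(\xi_3)\,d\xi\le C_\theta(E)\prod_{j=1}^3\|F_j\|_{L^{1/\theta_j}(\R)},\qquad F_j\ge0 .
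$$

\begin{prop}\label{prop:positive}
Let $0<b\le a$. Let $m\in C^4(\R^2)$ be supported in $E$ and satisfy $|\partial_1^i\partial_2^km|\lesssim a^{-i}b^{-k}$ for $0\le i,k\le2$. If $0\le\theta_j\le\alpha_j$ for each $j$, then
$$
\|B_m\|\lesssim a^{\sigma+|\theta|-3}\,(b/a)^{\frac1q+\theta_2-1-\beta_2}\,C_\theta(E),\qquad\beta_2:=\Big(1-\frac1p-\frac1r\Big)_+ .
$$
In particular, for $a=b=\eps$,
\begin{equation}\label{eq:isotropic}
\|B_m\|\lesssim\eps^{\sigma+|\theta|-3}\,C_\theta(E).
\end{equation}
\end{prop}

\begin{proof}
\underline{Step 1: an identity.} Set
$$
\widetilde m=(2+a\partial_1)^2\Big(1+\frac ba+b\partial_2\Big)^2m .
$$
This function is bounded and supported in $E$. For real $x_1,x_2$, the function
$$
\Phi(t)=\big(1+ia(x_1-t)\big)^{-2}\big(1+ib(x_2-t)\big)^{-2}
$$
is bounded and holomorphic for $\operatorname{Im}t\ge0$, and
$$
\Phi\Big(x_3+\frac ia\Big)=\big(2+ia(x_1-x_3)\big)^{-2}\Big(1+\frac ba+ib(x_2-x_3)\Big)^{-2}.
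$$
Therefore
$$
\widehat m(x_1-x_3,x_2-x_3)=\Phi\Big(x_3+\frac ia\Big)\,\widehat{\widetilde m}(x_1-x_3,x_2-x_3).
$$
Insert this in the second line of \eqref{eq:form}, and apply \eqref{eq:poisson}. For Schwartz functions $f_j$ the integrals converge absolutely, and we obtain
\begin{equation}\label{eq:identity}
\Lambda_m(f_1,f_2,f_3)=\frac a\pi\int_\R\Lambda_{\widetilde m}(f_1^t,f_2^t,f_3^t)\,dt,
\end{equation}
where
$$
f_1^t(x)=\frac{f_1(x)}{(1+ia(x-t))^2},\quad
f_2^t(x)=\frac{f_2(x)}{(1+ib(x-t))^2},\quad
f_3^t(x)=\frac{f_3(x)}{1+a^2(x-t)^2}.
$$
With $(a_1,a_2,a_3)=(a,b,a)$ and $W_j(x)=(1+a_j^2x^2)^{-1}$, we have $|f_j^t(x)|=|f_j(x)|\,W_j(t-x)$ for all three indices.

\step{Step 2: the localized functions.} Let $G_j(t)=\|\widehat{f_j^t}\|_{1/\theta_j}$ and $u=1/(1-\theta_j)$. The condition $\theta_j\le\alpha_j$ says that $u\le\min\{2,p_j\}$. By the Hausdorff--Young inequality,
$$
G_j^u\lesssim|f_j|^u*W_j^u .
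$$
Let $0\le\beta\le1/p_j$, and define $v\in[1,\infty]$ by $\frac1v=1+u\beta-\frac u{p_j}$. Since $|f_j|^u\in L^{p_j/u}$ and $\|W_j^u\|_v\lesssim a_j^{-1/v}$, Young's inequality gives
\begin{equation}\label{eq:G}
\|G_j\|_{1/\beta}\lesssim a_j^{-\frac1{uv}}\|f_j\|_{p_j}=a_j^{\frac1{p_j}+\theta_j-1-\beta}\|f_j\|_{p_j}.
\end{equation}

\step{Step 3: conclusion.} Since $\sigma\ge1$, we have $\beta_2\le\frac1q$. Since $1-\beta_2\le\frac1p+\frac1r$, we can choose $\beta_1\in[0,\frac1p]$ and $\beta_3\in[0,\frac1r]$ with $\beta_1+\beta_2+\beta_3=1$. Now use \eqref{eq:identity}, the first line of \eqref{eq:form} for $\widetilde m$, and H\"older's inequality in $t$:
$$
|\Lambda_m(f_1,f_2,f_3)|\lesssim a\,C_\theta(E)\int_\R G_1G_2G_3\,dt\le a\,C_\theta(E)\prod_{j=1}^3\|G_j\|_{1/\beta_j}.
$$
The proposition follows from \eqref{eq:G}.
\end{proof}

\section{The non-characteristic case}\label{sec:nonchar}

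\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $E$ be as in \eqref{eq:E}. Choose $\theta_j\in[0,\alpha_j]$ with $|\theta|=\min\{1,\sum_j\alpha_j\}=1-d$. By H\"older's inequality on $E$ and \eqref{eq:slices},
$$
\int_E\prod_jF_j(\xi_j)\,d\xi\le|E|^d\prod_j\|F_j(\xi_j)\|_{L^{1/\theta_j}(E)}\lesssim\eps^d\prod_j\eps^{\theta_j}\|F_j\|_{1/\theta_j}.
$$
Thus $C_\theta(E)\lesssim\eps$, and \eqref{eq:isotropic} gives $\|B_{m_\eps}\|\lesssim\eps^{\sigma-1-d}$. By \eqref{eq:rho}, this is the stated bound.
\end{proof}

\section{Curves with characteristic points}

We keep the notation of Section~\ref{sec:local}, and put $\tau_2=1-\alpha_1-\alpha_3$, so that $d\le\tau_2\le\tau$. Only the slices $\ell_2$ can now be long. The next lemma measures the resulting loss.

\begin{lem}\label{lem:slices}
If $m_\eps\in\M$ satisfies \eqref{eq:E}, then, with the convention $0^0=1$,
$$
\|B_{m_\eps}\|\lesssim\eps^{\sigma-1-d}\,\big\|(\ell_2/\eps)^{\tau_2}\big\|_{L^{1/d}(\R)} .
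$$
\end{lem}

\begin{proof}
Take $\theta=(\alpha_1,\tau_2-d,\alpha_3)$. Then $\theta_2=\min\{\tau_2,\alpha_2\}$ and $|\theta|=1-d$. H\"older's inequality on $E$ and the bounds $\ell_1,\ell_3\lesssim\eps$ give
$$
\int_E\prod_jF_j(\xi_j)\,d\xi\lesssim\eps^{1-\tau_2}\,\|F_1\|_{1/\theta_1}\|F_3\|_{1/\theta_3}\,\|F_2\,\ell_2^{\tau_2}\|_{1/\tau_2}.
$$
The last factor is at most $\|F_2\|_{1/\theta_2}\|\ell_2^{\tau_2}\|_{1/d}$. Hence $C_\theta(E)\lesssim\eps\,\|(\ell_2/\eps)^{\tau_2}\|_{1/d}$, and we apply \eqref{eq:isotropic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We have $\ell_2\lesssim1$ and $\int\ell_2=|E|\lesssim\eps$. Since $\tau_2\ge d$, it follows that $\|\ell_2^{\tau_2}\|_{1/d}\lesssim\eps^d$. The lemma gives $\|B_{m_\eps}\|\lesssim\eps^{\sigma-1-\tau_2}\le\eps^{\sigma-1-\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If the origin is non-characteristic, Section~\ref{sec:nonchar} applies. Otherwise $\phi(0)=\phi'(0)=0$, and we may assume that $\phi''\ne0$ on $I$. Then
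\begin{equation}\label{eq:parabola}
|\phi(u)|\sim u^2\quad\text{and}\quad|\phi'(u)|\sim|u|\qquad(u\in I).
\end{equation}
Consider the set $\{u\in I:|\phi(u)-c|\le C\eps\}$, whose measure is $\ell_2(c)$. If $|c|\le2C\eps$, it is contained in $\{|u|\lesssim\sqrt\eps\}$. If $|c|>2C\eps$, it consists of at most two intervals, on which $|\phi'|\sim|c|^{1/2}$. So $\ell_2$ is supported in a fixed bounded interval, and
$$
\ell_2(c)/\eps\lesssim(\eps+|c|)^{-1/2}.
$$
Integrating this bound (or taking its supremum if $d=0$), we find
$$
\big\|(\ell_2/\eps)^{\tau_2}\big\|_{1/d}\lesssim
\begin{cases}
1&\text{if }\tau_2<2d,\\
|\log\eps|^d&\text{if }\tau_2=2d,\\
\eps^{d-\tau_2/2}&\text{if }\tau_2>2d.
\end{cases}
$$
Lemma~\ref{lem:slices} and $\tau_2\le\tau$ finish the proof. When $\tau_2=2d<\tau$, the logarithm is absorbed by $\eps^{d-\tau/2}$.
\end{proof}

\section{Tangentially smooth symbols, in the non-vanishing curvature case}

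This is the only place where we use Proposition~\ref{prop:positive} with $a\ne b$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Two of the $\alpha_j$ equal $\frac12$, so $d=0$. Near a non-characteristic point, Section~\ref{sec:nonchar} gives the bound $\eps^{\sigma-1}$. We may therefore assume \eqref{eq:E} and \eqref{eq:parabola}.

\step{Step 1: dyadic decomposition.} Let $\lambda$ range over $\sqrt\eps,2\sqrt\eps,4\sqrt\eps,\dots$. Set $\chi_\lambda=\chi(\cdot/\lambda)$ for $\lambda=\sqrt\eps$, and $\chi_\lambda=\chi(\cdot/\lambda)-\chi(2\cdot/\lambda)$ otherwise. Then $m_\eps$ is the sum of the symbols $m^\lambda=\chi_\lambda(\xi_1)\,m_\eps$, and only the terms with $\lambda\le1$ are non-zero. The symbol $m^\lambda$ is supported in $E_\lambda=E\cap\{\xi_1\in\operatorname{Supp}\chi_\lambda\}$. We take
$$
a=\eps/\lambda,\qquad b=\eps,\qquad\text{so that}\quad b\le a\le\sqrt\eps\le\lambda .
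$$

\step{Step 2: regularity of the pieces.} By Definition~\ref{def:classes}, $m_\eps=M(s,n/\eps)$, where $M$ has bounded derivatives up to order $4$. After the permutation of Section~\ref{sec:local}, $s$ and $n$ are still fixed smooth functions of $\xi$. Since $n(u,\phi(u))=0$ and $\phi'(0)=0$, we have $\partial_1n(0)=0$. On $E_\lambda$ we have $|\xi|\lesssim\lambda$, and hence $|\partial_1n|\lesssim\lambda$. It follows that, on $E_\lambda$,
$$
\big|(a\partial_1)^i(b\partial_2)^k(n/\eps)\big|\lesssim1\qquad(1\le i+k\le4).
$$
Indeed, for $(i,k)=(1,0)$ this comes from $a\lambda=\eps$, and in all other cases from $a^ib^k\le\eps$. The same bounds hold with $s$ or $\xi_1/\lambda$ in place of $n/\eps$. By the chain rule, $|\partial_1^i\partial_2^km^\lambda|\lesssim a^{-i}b^{-k}$ for $0\le i,k\le2$.

\step{Step 3: the positive form.} The slices of $E_\lambda$ with $\xi_1$ or $\xi_3$ fixed have length $\lesssim\eps$. Those with $\xi_2$ fixed have length $\lesssim a$. For $\lambda=\sqrt\eps$ this holds because $|\xi_1|\le\sqrt\eps=a$. For larger $\lambda$ it holds because $|\phi'|\sim\lambda$ on each of the two intervals forming $I\cap\{\lambda/4\le|u|\le\lambda\}$. Choose $\theta_j\in[0,\alpha_j]$ with $|\theta|=1$. H\"older's inequality gives
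$$
C_\theta(E_\lambda)\lesssim\eps^{\theta_1+\theta_3}a^{\theta_2}=a\,\lambda^{1-\theta_2}.
$$
Since $b/a=\lambda$, Proposition~\ref{prop:positive} yields
$$
\|B_{m^\lambda}\|\lesssim a^{\sigma-1}\lambda^{\frac1q-\beta_2}
=\eps^{\sigma-1}\lambda^{-(\frac1p+\frac1r-1)_+}\le\eps^{\sigma-1}\lambda^{-\kappa}.
$$
The sum of $\lambda^{-\kappa}$ over the dyadic values $\sqrt\eps\le\lambda\le1$ is $O(\eps^{-\kappa/2})$ if $\kappa>0$, and $O(|\log\eps|)$ if $\kappa=0$. This proves the theorem.
\end{proof}

\end{document}
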